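\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.22in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}
\DeclareMathOperator{\val}{val}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Hide and Seek in Networks: A Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bloch, Dutta and Dziubi\'nski that a hider who designs his own network does best with some isolated nodes together with a cycle or a maximal core-periphery network. The key bound follows from placing tokens on the nodes so that every closed neighbourhood holds at least three. We recover the optimal networks, the strategies of both players and the value of the game. The original statement has one exception, on three nodes, which we identify and solve.
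\end{abstract}

\section{Introduction}

The links of a covert organisation are useful to its leader, but they also reveal where he is. \citet{BDD2020}, henceforth BDD, model this tension as a zero-sum game. A hider builds a network and occupies one of its nodes. A seeker inspects and removes one node, and captures the hider if he is at that node or next to it. A hider who escapes is rewarded according to the size of his remaining component.

The main theorem of BDD says that the hider loses nothing by leaving some nodes isolated and arranging the others in one of two ways. On a cycle with $k$ nodes he is captured with probability $3/k$, and otherwise loses one node. On a core with one leaf attached to each core node he is captured with probability only $2/k$, but otherwise loses two nodes. (The second design needs a small adjustment when $k$ is odd.) The difficulty lies in proving that no other network is better.

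We prove this by counting. Suppose there are no isolated nodes. Select as many disjoint links ending in a leaf as possible. On each selected link put no token on the leaf and three on the other end, and put one token on every remaining node. Wherever the hider goes, at least three tokens lie within distance one of him. The seeker draws a token at random, with probability inversely proportional to a bound on what the hider gets if she inspects that node and misses. Every token then contributes at most the same amount to his expected payoff, and three contribute nothing. Apart from one parity case, in which a token is superfluous, this gives the sharp bound.

Isolated nodes are added afterwards through a $2\times2$ matrix game, and an averaging argument disposes of networks with only two or three non-isolated nodes. The only outside result we use is the minimax theorem for finite zero-sum games.

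BDD state their theorem for every number of nodes $n$. It is false when $n=3$ and $f(2)>2f(1)+\beta$, where $f$ is the reward function and $\beta$ the penalty for capture. We prove it in every other case, with no further assumption, and give the equilibrium in the exceptional one.

\section{Related literature}

Hide and seek was studied as a matrix game by \citet{vonNeumann1953}, and the use of probabilities inversely proportional to payoffs is classical in games of this kind. When the graph is fixed and only capture matters, the game is solved by fractional domination; see \citet{Fisher1991} and \citet{SU1997}. Our tokens, divided by three, form a fractional dominating function. They combine two standard devices of that subject: weight $1/3$ everywhere dominates a graph of minimum degree two, and a leaf is best dominated from its neighbour.

Network design against an attacker is studied by \citet{DG2013} and \citet{GV2014}. In later work, \citet{BDD2025} consider a seeker who explores a network that she cannot see. These are different games, and we know of no proof of the present theorem other than that of BDD.\footnote{Statement numbers, comparisons and corrections refer to the arXiv version of BDD. We have not checked them against the journal text.}

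We take from BDD the candidate networks, the equilibrium strategies on them, and the plan of bounding the hider's payoff by a monotone function of a number of leaves. Our function $W$ is their function $A$ in another form. The difference is in how the bound is proved. BDD set aside the nodes with exactly one leaf neighbour, together with those leaves. They classify the nodes of the remaining subnetwork again, redistribute probability inside it, and estimate payoffs class by class, carrying the isolated nodes through each estimate. We set aside one leaf at \emph{every} node that has one, after which the remaining nodes can all be treated alike. As a result, Lemma~\ref{lem:tokens} below does the work of their Lemmas 2--6 and 9. Lemma~\ref{lem:single} replaces their three calculations of mixing probabilities for isolated nodes and their Claim~1. Lemma~\ref{lem:small} replaces their Lemma~1, which is not correct as stated (Remark~\ref{rem:counter}).

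\section{The Model}

Fix $n\ge1$, a penalty $\beta\ge0$, and a strictly increasing function $f:\mathbb{R}_{\ge0}\to\mathbb{R}_{\ge0}$ with $f(0)=0$. The hider first chooses a network (a simple undirected graph) $G$ on $n$ nodes, which the seeker sees. Then, simultaneously, he picks a node $h$ and she inspects a node $u$. Write $N[h]$ for the \emph{closed neighbourhood} of $h$, consisting of $h$ and its neighbours. If $u\in N[h]$, the hider is captured and gets $-\beta$. Otherwise he gets $f(j)$, where $j$ is the size of the component of $h$ in $G-u$. The game is zero-sum and mixed strategies are allowed.

It is convenient to add $\beta$ to all of the hider's payoffs. Capture then gives him $0$, and escape gives him
\[
g(j)=f(j)+\beta>0 .
\]
We use these payoffs until we state the theorem. For a network $F$ of any size, $v(F)$ denotes the value to the hider of the simultaneous game on $F$. If both players play optimally on every network, and the hider builds an $n$-node network of largest value, then neither gains by deviating. So our task is to maximise $v$ and to find optimal strategies on a maximiser.

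A \emph{singleton} is a node of degree $0$ and a \emph{leaf} is a node of degree $1$. A \emph{maximal core-periphery network} on $k\ge4$ nodes consists of a \emph{core}, which is connected and stays connected when any one node is deleted, and of $m$ leaves $p_1,\dots,p_m$, the \emph{periphery}, attached to distinct core nodes $c_1,\dots,c_m$. If $k$ is even, $m=k/2$. If $k$ is odd, $m=(k-3)/2$; the three other core nodes are called \emph{orphans}, and one of them, the \emph{middle orphan}, is adjacent to the other two and to nothing else. Such networks exist for all $k\ge4$. For $k=4$ the core is a single link. For $k\ge5$ it can be a cycle, with the orphans, if any, consecutive.

\section{The Characterization Result}

We first solve the problem for networks without singletons, then add singletons, and finally deal with networks that have only two or three other nodes. The theorem is stated at the end of the section.

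Throughout, $s$ is the number of singletons and $k=n-s$. For $k\ge4$, the choice of architecture is governed by
\[
T(n,s)=(k-3)f(k-1)-(k-2)f(k-2).
\]
Let $F_k$ be a cycle on $k$ nodes if $T(n,s)\ge\beta$, and any maximal core-periphery network on $k$ nodes otherwise. Let $m_k$ be its number of leaves, so that $m_k$ is $0$, $k/2$ or $(k-3)/2$. With $a=g(k-1)$ and $b=g(k-2)$, so that $a>b>0$, define
\[
W(m)=\frac{k+m-3}{3m/b+(k-2m)/a}\quad(0\le m\le k/2),
\qquad w_k=W(m_k).
\]
The function $W$ is monotone, being a ratio of affine functions with positive denominator. Its end values are
\[
W(0)=\frac{k-3}{k}\,a,\qquad W(k/2)=\frac{k-2}{k}\,b,
\]
and $W(0)-W(k/2)=(T(n,s)-\beta)/k$. Thus $W$ is non-increasing if $T(n,s)\ge\beta$ and increasing otherwise. In either case,
\begin{equation}\label{eq:mono}
W(m)\le w_k\quad\text{for every integer $m\in[0,k/2]$ with $k-2m\ne1$.}
\end{equation}

The following lemma is the main step.

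\begin{lemma}\label{lem:tokens}
If $F$ has $k\ge4$ nodes and no singletons, then $v(F)\le w_k$.
\end{lemma}

\begin{proof}
Take a maximal family of pairwise disjoint links $c_1p_1,\dots,c_mp_m$ in which each $p_i$ is a leaf. Let $R$ be the set of the other $k-2m$ nodes. Put three tokens on each $c_i$ and one on each node of $R$, making $k+m$ tokens in all.

Every closed neighbourhood $N[h]$ holds at least three tokens. This is clear if it contains some $c_i$. Otherwise it contains no $p_i$ either, so $N[h]\subseteq R$. Then $h$ is not a leaf, by maximality, and is not a singleton, so $|N[h]|\ge3$.

Inspecting a node of $R$ leaves the hider at most $a$. Inspecting $c_i$ leaves him at most $b$, since he is captured if he is at $p_i$ and is otherwise cut off from it. Give weight $1/a$ to each token in $R$ and weight $1/b$ to each other token. The total weight is $Z=3m/b+(k-2m)/a$. Let the seeker draw a token with probability proportional to its weight and inspect its node. Wherever the hider is, each token contributes at most $1/Z$ to his expected payoff, and at least three contribute $0$. Hence
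\[
v(F)\le\frac{k+m-3}{Z}=W(m).
\]

By \eqref{eq:mono} we are done unless $|R|=1$. In that case the node of $R$ is adjacent to some $c_i$, so every closed neighbourhood contains some $c_i$. Inspecting $c_1,\dots,c_m$ uniformly gives
\[
v(F)\le\frac{m-1}{m/b}\le\frac{m-1}{(m-1)/b+1/a}=W(m-1)\le w_k. \qedhere
\]
\end{proof}

Next we check that $F_k$ attains the bound. The proof exhibits optimal strategies for both players.

\begin{lemma}\label{lem:attain}
For every $k\ge4$, $v(F_k)=w_k$.
\end{lemma}

\begin{proof}
Write $m=m_k$ and $w=w_k$. The token strategy holds the hider to $W(m)=w$. It is uniform on a cycle, and uniform on the core of an even core-periphery network. In an odd core-periphery network, move the three tokens of the orphans to the middle orphan. Every closed neighbourhood still holds at least three tokens, so the bound is unchanged.

On a cycle, hiding uniformly gives the hider $a(k-3)/k=w$.

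On a core-periphery network he uses only the periphery and, if there is one, the middle orphan. An inspection of $c_i$ or $p_i$ then captures him only at $p_i$, and otherwise leaves him at least $b$. An inspection of an orphan captures him only at the middle orphan, and otherwise leaves him $a$. If $k$ is even, hiding uniformly on the periphery therefore secures $(1-1/m)b=w$. If $k$ is odd, then $w=mab/(ma+b)$. Let him choose each $p_i$ with probability $b/(ma+b)=1-w/b$, and the middle orphan with the remaining probability $1-mb/(ma+b)=1-w/a>0$. The two kinds of inspection leave him at least $(w/b)b=w$ and $(w/a)a=w$.
\end{proof}

Singletons add one binary decision for each player: whether to go to the singletons or to the rest of the network. For $k,s\ge1$ let
\[
M_{k,s}(x)=\begin{pmatrix} x & g(k)\\[2pt] g(1) & (1-1/s)\,g(1)\end{pmatrix},
\]
and let $\val M_{k,s}(x)$ be the value of this matrix game, in which the hider picks the row. It is non-decreasing in $x$.

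\begin{lemma}\label{lem:single}
Let $G$ consist of a network $F$ on $k\ge1$ nodes and $s\ge1$ additional singletons. Then $v(G)\le\val M_{k,s}(v(F))$, with equality if $F$ is connected.
\end{lemma}

\begin{proof}
Let the first row and the first column stand for playing optimally in $F$, and the second for choosing a singleton uniformly. Against the seeker's two columns, any hiding place in $F$ earns at most the entries of the first row, and any of the $s$ singletons earns those of the second row. So an optimal mixture of the columns holds the hider to the value of the matrix. If $F$ is connected, the hider's two rows earn at least the entries of the first column against any inspection in $F$, and those of the second column against any other inspection. So an optimal mixture of the rows secures that value.
\end{proof}

Call $s$ \emph{admissible} if $0\le s\le n-4$ or $s=n$. For admissible $s$, let $G_s$ consist of $s$ singletons and, if $s<n$, a copy of $F_{n-s}$. By Lemmas~\ref{lem:attain} and~\ref{lem:single}, its value is
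\begin{equation}\label{eq:U}
U(s)=\begin{cases}
w_n & \text{if $s=0$,}\\
\val M_{n-s,s}(w_{n-s}) & \text{if $1\le s\le n-4$,}\\
(1-1/n)\,g(1) & \text{if $s=n$.}
\end{cases}
\end{equation}
By Lemmas~\ref{lem:tokens} and~\ref{lem:single}, no network with exactly $s$ singletons has a larger value.

Since $k=1$ is impossible, only $k=2$ and $k=3$ remain. The seeker handles these cases by interpolating between her strategies for $k=0$ and $k=4$.

\begin{lemma}\label{lem:small}
If $n\ge4$ and $G$ has exactly $k\in\{2,3\}$ non-singleton nodes, then $v(G)\le z$, where $z=\max\{U(n),U(n-4)\}$.
\end{lemma}

\begin{proof}
Put $\delta=1-z/g(1)$. A hider at a singleton gets at most $z$ exactly when it is inspected with probability at least $\delta$. From $U(n)\le z$ we have $n\delta\le1$. Let $\lambda$ be the seeker's optimal probability of the first column in $M_{4,n-4}(w_4)$, or $\lambda=1$ if $n=4$. Since $U(n-4)\le z$,
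\[
\lambda w_4+(1-\lambda)g(4)\le z,\qquad (n-4)\delta\le1-\lambda .
\]

One of the $k$ non-singleton nodes of $G$ is adjacent to all the others. With $t=k/4$, let the seeker inspect that node with probability $t\lambda$, and a uniformly chosen singleton otherwise. Each singleton is inspected with probability at least $\delta$, because
\[
(n-k)\delta=(1-t)\,n\delta+t\,(n-4)\delta\le1-t\lambda .
\]
Also $w_4=\max\{g(3)/4,\,g(2)/2\}\ge(1-t)g(k)$, so at any other node the hider gets
\[
(1-t\lambda)g(k)=\lambda(1-t)g(k)+(1-\lambda)g(k)\le\lambda w_4+(1-\lambda)g(4)\le z. \qedhere
\]
\end{proof}

We now return to the original payoffs. For admissible $s$, put $\bar Q(n,s)=\beta-U(s)$, and let $S^*(n)$ be the set of admissible $s$ that minimise $\bar Q(n,s)$. These are the quantities denoted in the same way by BDD; the Appendix matches the formulas.

\begin{theorem}[BDD, Theorem 1, corrected at $n=3$]\label{th:main}
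Let $n\ge1$ and $\beta\ge0$. Unless $n=3$ and $f(2)>2f(1)+\beta$, there is, for each $s\in S^*(n)$, an equilibrium with the following properties.
\begin{itemize}
\item The network has exactly $s$ singletons, where $s\le n-4$ or $s=n$.
\item If $s\le n-4$, the other nodes form a cycle when $T(n,s)\ge\beta$ and a maximal core-periphery network when $T(n,s)<\beta$.
\item Each player divides probability between the singletons and this component, and treats all singletons equally.
\item Within a cycle, both players choose uniformly.
\item Within a core-periphery component of even size, the hider chooses uniformly in the periphery and the seeker uniformly in the core.
\item Within one of odd size, the hider mixes the middle orphan with a uniform periphery node, and the seeker mixes the middle orphan with a uniform neighbour of the periphery.
\item The hider's expected payoff is $-\bar Q(n,s)$.
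\end{itemize}
If $n=3$ and $f(2)>2f(1)+\beta$, the only optimal network is one link plus a singleton, and the hider's payoff is $g(1)g(2)/(g(1)+g(2))-\beta$.
\end{theorem}

\begin{proof}
Let $n\ge4$. By Lemmas~\ref{lem:tokens}, \ref{lem:single} and~\ref{lem:small}, every network has value at most $\max_s U(s)$. By \eqref{eq:U}, $G_s$ attains this value for each $s\in S^*(n)$. The optimal strategies on $G_s$ found in Lemmas~\ref{lem:attain} and~\ref{lem:single} are the ones listed, and uniform play is optimal on $G_n$.

Let $n\le3$, so that only $s=n$ is admissible. A connected network has a node adjacent to all others, and hence has value $0$. Besides $G_n$, this leaves only one link plus a singleton, with $n=3$. By Lemma~\ref{lem:single} its value is $\val M_{2,1}(0)=g(1)g(2)/(g(1)+g(2))$. This exceeds $U(3)=2g(1)/3$ exactly when $g(2)>2g(1)$, that is, when $f(2)>2f(1)+\beta$.
\end{proof}

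\begin{remark}\label{rem:counter}
The exception does occur. For $n=3$, $f(x)=x^2$ and $\beta=0$, one link plus a singleton gives the hider $4/5$, while three singletons give him $2/3$. BDD exclude this network by their Lemma~1, which says that no optimal network has a component of size two or three. That lemma also fails for $n=4$, $f(x)=x$ and $\beta=0$, where two disjoint links attain the optimal value $1$. The proof above makes no such claim about components.
\end{remark}

\section{Conclusions}

Cycles and core-periphery networks are optimal for one combinatorial reason. In a network on $k$ nodes without singletons, $k+m$ tokens suffice to put three in every closed neighbourhood, with $3m$ of them on nodes whose removal costs the hider at least two nodes. The resulting bound is monotone in $m$, and the two architectures attain it at the two ends of the relevant range.

We have not addressed the further results of BDD on the form of all optimal networks and on special reward functions. The second example in Remark~\ref{rem:counter} shows that a complete list of optimal networks must allow for additional ties. It would also be interesting to know whether a token count helps with the question, raised by BDD, of a seeker who inspects several nodes.

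\appendix
\section*{Appendix}

\section{Agreement with the original formulas}

This appendix only translates notation and is not used in the proof. Let $k=n-s\ge4$, $T=T(n,s)$ and $d=3a-2b$. For $m<k/2$, BDD define
\[
A(n,m,s)=\beta+\frac{ab}{d}\left(\frac{3(\beta-T)}{md+kb}-1\right).
\]
Since $3(T-\beta)+kb=(k-3)d$,
\[
\beta-A(n,m,s)=\frac{ab\,(k+m-3)}{md+kb}=W(m).
\]
For $m=k/2$ they define $A(n,m,s)=\beta/m-(1-1/m)f(k-2)$, which again equals $\beta-W(m)$.

Put $A=A(n,m_k,s)=\beta-w_k$ and, for $s\ge1$, $B(s)=\beta/s-(1-1/s)f(1)$. By \eqref{eq:U}, $\bar Q(n,0)=A$ and $\bar Q(n,n)=B(n)$. For $1\le s\le n-4$, subtracting each entry of $M_{k,s}(w_k)$ from $\beta$ gives the seeker's payoff matrix
\[
\begin{pmatrix} A & -f(k)\\ -f(1) & B(s)\end{pmatrix},
\]
in which $A>-f(k)$ and $B(s)>-f(1)>-f(k)$. If $A\le-f(1)$, the top left entry is a saddle point and $\bar Q(n,s)=A$. Otherwise both diagonal entries exceed both off-diagonal entries, so the game is completely mixed and
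\[
\bar Q(n,s)=\frac{A\,B(s)-f(1)f(k)}{A+B(s)+f(1)+f(k)} .
\]
These are the expressions by which BDD define the equilibrium payoff and $S^*(n)$.

\end{document}
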